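\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
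\DeclareMathOperator{\codim}{codim}

\title{The irreducibility threshold for Brill-Noether loci on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B^k(\vv)$ be the Brill-Noether locus of stable sheaves on $\PP^2$ of rank $r$ and degree $c>0$ with at least $k$ sections, where $k\le r$. When $c/r>3/8$, we find the exact value of $c_2$ at which $B^k(\vv)$ becomes reducible, and the exact value at which it acquires a component of unexpected dimension. For smaller slopes we give explicit upper and lower bounds. In every slope we determine the triples $(r,c,k)$ for which $B^k(\vv)$ is irreducible for all $c_2$. For $k=r\ge2$, this happens if and only if $2r\ge c(c+2)$ or $(r,c)=(2,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We record a class $\vv\in K(\PP^2)$ as the triple $(r,c,\chi)$ of its rank, degree and Euler characteristic, and set $\mu=c/r$. Inside the moduli space $M(\vv)$ of Gieseker semistable sheaves, the \textit{Brill-Noether locus} $B^k(\vv)$ is the closure of the set of stable sheaves with $h^0\ge k$. For $c>0$ and $k>\max\{0,\chi\}$, its expected codimension is $k(k-\chi)$. In this paper we study when $B^k(\vv)$ is irreducible, for all $k\le r$ and with no assumption on the discriminant $\Delta$. The answer is complete when $\mu>3/8$.

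For line bundles on a general curve, the Brill-Noether loci of positive expected dimension are irreducible of that dimension \cite{ACGH}. On $\PP^2$, the starting point is the theorem of G\"ottsche and Hirschowitz \cite{GH} that a general stable sheaf of positive slope has $h^0=\max\{0,\chi\}$. Gould, Liu and Lee \cite[Theorem 1.1]{GLL} showed that $h^0\le\max\{r,\binom{c+2}{2}\}$ and that $B^r(\vv)$ is nonempty. They also found two opposite kinds of behavior. If $c=1$, every nonempty $B^k(\vv)$ is irreducible of the expected dimension. If $\mu>1/2$ is not an integer and $\Delta\gg0$, then $B^r(\vv)$ has components of both expected and unexpected dimension. Their argument for the latter also covers certain slopes between $1/3$ and $1/2$, and it gives no explicit bound on $\Delta$.

Coskun, Huizenga and Raha \cite{CHR} later sharpened the bound on $h^0$ and described the loci with nearly the maximal number of sections. Wang \cite{Wang} continued this description for $\chi\ll0$. Geiger and Kretschmer \cite{GK} proved smoothness results for loci of sheaves with injective evaluation map. Goller and Lin \cite{GL} showed that the Segre strata defined by line subbundles are irreducible and nested, and deduced further examples of unexpected dimension. These results leave open where the transition between the two behaviors in \cite{GLL} takes place.

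\subsection{Geometry of Brill-Noether loci}
Call a class \textit{stable} if it is the class of a stable sheaf of positive rank. A \textit{test class} for $(r,c,k)$ is a stable class $\ba=(f,d,s)$ with
\[0<d/f<\mu\qquad\text{and}\qquad f<\min\{k,s\}.\]
There are finitely many test classes, and the Dr\'ezet-Le Potier theorem lists them. Define
\[\lambda_k(r,c)=\min_{(f,d,s)}\ \frac{d(c-d)+(r-f)(3d+f-s)+f(s-k)}{\min\{k,s\}-f},\]
where the minimum is over test classes, and is $\infty$ if there are none. This number does not depend on $\chi$. Our main result is the following.

\begin{theorem}\label{main}
Let $\vv=(r,c,\chi)$ be a stable class with $c>0$. Let $\max\{0,\chi\}<k\le r$, and set $\ell=k-\chi$.
\begin{enumerate}
\item (Principal component) Exactly one irreducible component of $B^k(\vv)$ has a general member with injective evaluation map. It is generically smooth of the expected dimension. See Theorem \ref{principal}.
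\item (Irreducibility) If $\mu>3/8$, then $B^k(\vv)$ is irreducible if and only if $\ell<\lambda_k(r,c)$. See Theorems \ref{necessary} and \ref{testfamily}.
\item (Dimension) If $\mu>3/8$, then every component of $B^k(\vv)$ has the expected dimension if and only if $\ell\le\lambda_k(r,c)$. See Theorems \ref{necessary} and \ref{testfamily}.
\item (Small slopes) Suppose $\mu\le3/8$, and set
\[\xi=\frac2\mu-3,\qquad m=\lfloor\xi\rfloor+1,\qquad\beta(y)=yc+(r-k)\frac{y(y+3)}2.\]
If $m\ge\mu(k-1)$, then $B^k(\vv)$ is irreducible. If $m<\mu(k-1)$, then $B^k(\vv)$ is irreducible for $\ell\le\beta(\xi)$, is reducible for $\ell>\beta(m)$, and has a component of unexpected dimension for $\ell>\beta(m)+1$. See Theorems \ref{necessary} and \ref{smallfamily}.
\end{enumerate}
\end{theorem}

The theorem gives the optimal hypotheses on the rank and degree in the irreducibility and reducibility statements of \cite{GLL} for $k\le r$.

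\begin{corollary}\label{allchi}
Fix $c\ge1$ and $1\le k\le r$. If some positive integer $d$ satisfies
\[2/\mu-3<d<\mu(k-1),\]
then $B^k(r,c,\chi)$ has components of both expected and unexpected dimension for all $\chi\ll0$. Otherwise it is irreducible of the expected dimension for every stable class with $\chi<k$.

In particular, for $r\ge2$, the locus $B^r(r,c,\chi)$ is irreducible for all $\chi$ if and only if $2r\ge c(c+2)$ or $(r,c)=(2,2)$. If $r\ge\binom{c+2}2$, then every nonempty proper Brill-Noether locus in $M(\vv)$ is irreducible of the expected dimension.
\end{corollary}

Two cases are not settled here. When $\mu\le3/8$ and $m<\mu(k-1)$, we do not decide the range $\beta(\xi)<\ell\le\beta(m)$. For $k=r$ this range consists of at most $c$ values of $\ell$. We also do not treat $k>r$.

Our main tool is a filtration, in the derived category, of the generic member $E$ of a component of $B^k(\vv)$. Its first step carries all the sections of $E$, and its factors can be deformed independently. This forces the factors to be general and gives inequalities among their Euler pairings. For $\mu>3/8$, these inequalities produce a test class from any component other than the principal one. Conversely, for each test class $\ba$ we construct stable sheaves with a subsheaf of class $\ba$ and count their parameters. Extension families of this kind were used in \cite{GLL} with $\ba$ an extremal character. The study of components of stacks of sheaves through Harder-Narasimhan types goes back to Str\o mme \cite{S} and Walter \cite{Wal}.

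\subsection{Organization of the paper}
Section \ref{prelim} collects facts about general sheaves on $\PP^2$, and Section \ref{filtsection} develops the filtrations. In Section \ref{irredsection} we derive the numerical conditions imposed by a second component. In Section \ref{redsection} we construct components and complete the proofs.

\section{Preliminaries}\label{prelim}
We work over $\mathbb C$. General references are \cite{HL} and \cite{LP}.

\subsection{Numerical invariants \& stability}
Write $\xx=(r_\xx,c_\xx,\chi_\xx)$ and $h_\xx=\chi_\xx-r_\xx$, and use the same notation for sheaves and complexes. Set $p(y)=(y+1)(y+2)/2$. By Riemann-Roch,
\begin{align}
\chi(\xx,\yy)&=r_\yy\chi_\xx+r_\xx\chi_\yy-r_\xx r_\yy-c_\xx(c_\yy+3r_\yy),\label{euler}\\
\chi(\xx\otimes\yy)&=r_\xx\chi_\yy+r_\yy h_\xx+c_\xx c_\yy=\chi_\xx\chi_\yy-h_\xx h_\yy+c_\xx c_\yy.\label{tensor}
\end{align}
In particular $\chi(\xx(-1))=h_\xx-c_\xx$ and $\chi(\xx(-3))=\chi_\xx-3c_\xx$. For classes of positive rank,
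\[\chi_\xx=r_\xx\big(p(\mu_\xx)-\Delta_\xx\big),\qquad\chi(\xx,\yy)=r_\xx r_\yy\big(p(\mu_\yy-\mu_\xx)-\Delta_\xx-\Delta_\yy\big).\]

A slope-semistable sheaf $X$ has $\Delta_X\ge0$ by the Bogomolov inequality. If $0<\mu_X<3$, then $X(-3)$ has neither $H^0$ nor $H^2$, so
\begin{equation}\label{threec}
\chi_X\le3c_X.
\end{equation}
We also call a semistable one-dimensional sheaf slope-semistable. Harder-Narasimhan (HN) filtrations always refer to slope-semistability. A slope-semistable sheaf has $\Ext^2(X,X)=0$.

In positive rank, the slope-semistable sheaves of a given class are open in the stack of \textit{prioritary} sheaves, which are the torsion-free sheaves with $\Ext^2(X,X(-1))=0$. That stack is irreducible \cite{HiL}. In rank zero, the slope-semistable sheaves of a given class also form an irreducible stack, whose general member is a general line bundle on a smooth curve \cite{LP1}.

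We use the classification of stable classes in the following form \cite{DLP,D}. The exceptional bundles are determined by their slopes $\alpha$. They have ranks $r_\alpha=1,2,5,13,\dots$ and discriminants $\Delta_\alpha=\frac12(1-r_\alpha^{-2})$. Each rational number $y$ satisfies $|y-\alpha|<\frac32-(\frac94-r_\alpha^{-2})^{1/2}$ for exactly one exceptional slope $\alpha$, and one sets
\[\delta(y)=p(-|y-\alpha|)-\Delta_\alpha\le\tfrac12(1+r_\alpha^{-2}).\]
A class $\xx$ of positive rank is stable if and only if it is exceptional or $\Delta_\xx\ge\delta(\mu_\xx)$.

\begin{lemma}\label{stableclass}
If $r_\xx>0$, $\mu_\xx\ge1/3$ and $\chi_\xx\le\min\{3c_\xx,\ r_\xx+c_\xx/3\}$, then $\xx$ is stable.
\end{lemma}

\begin{proof}
Let $y=\mu_\xx$ and let $\alpha$ be as above. If $\alpha=0$, the inequality $\Delta_\xx\ge\delta(y)$ is equivalent to $\chi_\xx\le3c_\xx$. Otherwise $y>0.381$, and we use $\Delta_\xx\ge y^2/2+7y/6$. If $r_\alpha\le2$, then $\delta(y)\le p(y-\alpha)-\Delta_\alpha\le y^2/2+y$. If $r_\alpha=5$, then $y>0.386$ and $\Delta_\xx>0.52\ge\delta(y)$. If $r_\alpha\ge13$, then $\Delta_\xx>0.51>\delta(y)$.
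\end{proof}

\subsection{Elementary modifications}
An elementary modification of $X$ is the kernel of a surjection from $X$ onto the structure sheaf of a point. It lowers $\chi$ by one and preserves slope-stability. The first assertion below is essentially the theorem of \cite{GH}, and the argument follows \cite{CH}.

\begin{lemma}\label{general}
Let $X$ be a general slope-semistable sheaf, of rank zero or of nonnegative slope. Then $H^2(X)=0$, and one of $H^0(X)$ and $H^1(X)$ vanishes. If $\chi_X\ge r_X>0$, then $X$ is generically generated by its sections.
\end{lemma}

\begin{proof}
In rank zero, $X$ is a general line bundle on a smooth curve and the claim is clear. In positive rank it suffices to find one prioritary sheaf with these properties.

Let $V=\OO(a)^i\oplus\OO(a+1)^j$, with $a\ge0$, have the rank and degree of $X$. Then $\Delta_V\le0$, so $\chi_V\ge\chi_X$. Iterated elementary modifications of $V$ are prioritary. Choose a diagonal inclusion $\OO^{r_X}\subseteq V$ whose cokernel $T$ is a sum of line bundles on distinct smooth curves. While $H^0(T)\ne0$, we can modify $T$, and with it $V$, so that $h^0$ drops by one. This preserves the subsheaf $\OO^{r_X}$ and the vanishing of $H^1$, and reaches every $\chi\ge r_X$. From then on, a general modification lowers $h^0$ by one until $h^0=0$.
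\end{proof}

\subsection{Restriction to a cubic}
Fix a smooth cubic $C$ defined over $\mathbb Q$. Restriction to $C$ was used to prove semistability of extensions by Raha \cite{R} and Wang \cite[\S3]{Wang}. The next lemma is a version of their method that also gives stability.

\begin{lemma}\label{cubic}
\begin{enumerate}
\item A general slope-semistable sheaf $X$ of positive rank restricts to a semistable bundle on $C$. If its class is stable, then $X$ is slope-stable.
\item Let $F$ and $Y$ be general stable sheaves with $\mu_F<\mu_Y$ and $\Hom(F,Y)=0$. Then a general extension $0\to F\to E\to Y\to0$ is slope-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a bundle $W$ on $C$ has property (S) if it is semistable and no proper nonzero partial sum $W'$ of its Jordan-H\"older factors satisfies $(\det W')^{r_W}\simeq(\det W)^{r_{W'}}$. By Atiyah's classification \cite{A}, property (S) is open, and it is dense in the irreducible stack of bundles with any fixed rank and determinant. It is invariant under translations of $C$ and under twisting by line bundles.

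A torsion-free sheaf whose restriction is a bundle with property (S) is slope-stable. Indeed, a saturated destabilizing subsheaf of degree $c'$ would restrict to a subbundle of the same slope with determinant $\OO_C(c')$.

(1) Let $X$ be stable and locally free along $C$. The cokernel of
\[\Ext^1(X,X)\to H^1(C,\mathcal End(X|_C))\]
embeds in $\Ext^2(X,X(-3))=\mathbb C$, so the image is the traceless part. Hence a general stable sheaf restricts to a general bundle with determinant $\OO_C(c_X)$. For an arbitrary slope-semistable class, use a direct sum of general stable sheaves of equal slope.

(2) The map $\Ext^1(Y,F)\to\Ext^1_C(Y|_C,F|_C)$ is onto, because $\Ext^2(Y,F(-3))$ is dual to $\Hom(F,Y)$. By the proof of (1), it suffices to find one extension with property (S) of semistable bundles on $C$ having the ranks and determinants of $F|_C$ and $Y|_C$.

Since $H^1(C,F^*\otimes Y|_C)=0$, the subbundle $F|_C$ extends to every small deformation of $F|_C\oplus Y|_C$. This gives an extension with property (S) and the correct ranks and degrees. The two slopes differ, so translations and twists by $\mathrm{Pic}^0(C)$ act transitively on the pairs of determinants.
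\end{proof}

\subsection{Brill-Noether loci}
For the rest of the paper, $\vv$, $k$ and $\ell$ are as in Theorem \ref{main}. On the stable locus, $B^k(\vv)$ is determinantal, so each component has codimension at most $k\ell$ (see \cite[\S2]{GLL}). It is smooth of codimension $k\ell$ at a stable sheaf $E$ with $h^0(E)=k$ if the natural map
\begin{equation}\label{petri}
\Ext^1(E,E)\to\Hom(H^0(E),H^1(E))
\end{equation}
is surjective.

\begin{definition}
A stable sheaf $E$ of class $\vv$ is \textit{principal} if it fits in a sequence $0\to\OO^k\to E\to Q\to0$ with $Q$ slope-semistable and $H^0(Q)=0$.
\end{definition}

For a class $\ba=(f,d,s)$ we set
\[\omega(\ba)=\chi(\ba,\vv-\ba)+\min\{k,s\}\,\ell.\]
By \eqref{euler}, $\omega(\ba)=(\min\{k,s\}-f)\,\ell-R(\ba)$, where
\[R(\ba)=d(c-d)+(r-f)(3d+f-s)+f(s-k).\]
Thus $\ell\ge\lambda_k(r,c)$ if and only if some test class has $\omega\ge0$, and likewise with strict inequalities. By \eqref{threec}, every test class has $f<3d$.

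\section{Filtrations of generic objects}\label{filtsection}
Let $\cA\subseteq D^b(\PP^2)$ consist of the complexes $X$ with cohomology sheaves in degrees $-1$ and $0$, such that $\cH^{-1}(X)$ is torsion-free with negative HN slopes and $\cH^0(X)$ has no quotient of negative slope. This class is closed under extensions. For $X,Y\in\cA$, comparing slopes and using Serre duality gives $\Ext^i(X,Y)=0$ unless $0\le i\le2$.

Let $\fM$ be the algebraic stack of complexes with no negative self-extensions \cite{L}. Its tangent and obstruction spaces at $X$ are $\Ext^1(X,X)$ and $\Ext^2(X,X)$. For $X\in\cA$, the \textit{excess}
\[e(X)=\dim_X\fM+\chi(X,X)\]
is therefore nonnegative, and it vanishes when $\Ext^2(X,X)=0$.

All the substacks that we use are defined over $\overline{\mathbb Q}$. A complex point of such a stack is \textit{generic} if it lies over the generic point of an irreducible component over $\overline{\mathbb Q}$. When no stack is named, we mean $\fM$. Lemmas \ref{general} and \ref{cubic}(1) apply to generic slope-semistable sheaves.

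\subsection{Good filtrations}
We write $X=(X_1,\dots,X_n)$ for a presentation of $X$ as an iterated extension of objects $X_i\in\cA$, with $X_1$ the subobject. The objects $(X_1,\dots,X_i)$ are the \textit{steps} of the filtration.

\begin{definition}
The filtration is \textit{good} if $\Hom(X_i,X_j)=0$ and $\Hom(X_i,X_j(-3))=0$ for all $i<j$. The second condition is equivalent to $\Ext^2(X_j,X_i)=0$.
\end{definition}

HN filtrations of sheaves in $\cA$ are good. Merging consecutive factors preserves goodness.

\begin{lemma}\label{good}
Let $X=(X_1,\dots,X_n)$.
\begin{enumerate}
\item If $\Ext^2(X_j,X_i)=0$ for $i<j$, then any deformations of the $X_i$ extend locally to a deformation of the filtered object $X$.
\item Suppose the filtration is good, and let $\fY_i\subseteq\fM$ be locally closed substacks with $X_i\in\fY_i$. The filtered objects near $X$ with factors in the $\fY_i$ sweep out a family in $\fM$ of dimension
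\begin{equation}\label{dimformula}
\sum_i\dim_{X_i}\fY_i-\sum_{i<j}\chi(X_j,X_i).
\end{equation}
\item Suppose moreover that this family lies in a locally closed substack $\fY$ in which $X$ is generic. Then each $X_i$ is generic in $\fY_i$, and $\dim_X\fY$ equals \eqref{dimformula}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Ext^2(X_2,X_1)=0$, then near $(X_1,X_2)$ the relative $R\Hom(X_2,X_1)$ is a complex of vector bundles in degrees $0$ and $1$. The extensions thus form a vector bundle stack of relative dimension $-\chi(X_2,X_1)$. By iteration, the stack $\fF$ of filtered objects is smooth over $\prod\fY_i$ near $X$, of relative dimension $-\sum_{i<j}\chi(X_j,X_i)$. Taking $\fY_i=\fM$ gives (1).

For a good filtration, $\Ext^{\le0}(X_i,X_j)=0$ when $i<j$. So the filtration of the fixed object $X$ has no automorphisms and no first-order deformations. The forgetful map $\fF\to\fM$ is therefore representable and unramified near $X$, which gives (2).

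In (3), the map $\fF\to\fY$ is locally quasi-finite. A point over a generic point of $\fY$ is then generic in $\fF$, and the local dimensions agree. A smooth map takes generic points to generic points.
\end{proof}

Suppose $X$ is generic and has a good filtration. By Lemma \ref{good}(3), every subquotient formed by consecutive factors is generic, and
\begin{equation}\label{excess}
e(X)=\sum_ie(X_i)+\sum_{i<j}\chi(X_i,X_j).
\end{equation}
Applying this to two consecutive factors gives
\begin{equation}\label{adjacent}
\chi(X_i,X_{i+1})\ge0\qquad\text{whenever }e(X_i)=e(X_{i+1})=0.
\end{equation}

\subsection{Generic torsion-free sheaves}
For HN filtrations, inequality \eqref{adjacent} extends to all pairs of factors. The splitting in part (2) below is in the spirit of Dr\'ezet's description of generic prioritary sheaves \cite{D2}.

\begin{lemma}\label{pairwise}
Let $X\in\cA$ be a generic torsion-free sheaf with HN factors $X_1,\dots,X_n$ of slopes $\mu_1>\dots>\mu_n$. Let $i<j$.
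\begin{enumerate}
\item We have $\chi(X_j,X_i)\ge\chi(X_i,X_j)\ge0$.
\item If $\mu_i-\mu_j<1$, then $\Ext^{>0}(X_i,X_j)=\Ext^{>0}(X_j,X_i)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (1) follows from \eqref{euler}.

We check that (1) implies (2) for the same pair. Both $\Ext^2$ groups and $\Hom(X_i,X_j)$ vanish by slopes, so (1) gives $\Ext^1(X_i,X_j)=0$. Dually, $\Ext^1(X_j,X_i(-3))=0$. The factors are generic, so $\Ext^1(X_j,X_i|_C)=0$ by Lemma \ref{cubic}(1). Hence $\Ext^1(X_j,X_i)=0$.

We prove $\chi(X_i,X_j)\ge0$ by induction on $j-i$, starting from \eqref{adjacent}. Put $\chi_{ab}=\chi(X_a,X_b)/(r_{X_a}r_{X_b})$. For $i<a<j$, Riemann-Roch gives
\[\chi_{ij}=\chi_{ia}+\chi_{aj}+(\mu_i-\mu_a)(\mu_a-\mu_j)-1+2\Delta_{X_a}.\]
So we are done if some $\mu_a$ is at distance at least $1$ from both $\mu_i$ and $\mu_j$.

Otherwise there is an index $i\le b<j$ with $\mu_i-\mu_b<1$ and $\mu_{b+1}-\mu_j<1$. By induction and (2), the subquotients $(X_i,\dots,X_b)$ and $(X_{b+1},\dots,X_j)$ are direct sums. Reorder their summands so that $X_i$ and $X_j$ become consecutive, and let $W=(X_i,X_j)$ be the resulting subquotient. The hypothesis of Lemma \ref{good}(1) still holds. So we can deform $W$ to a generic sheaf $W'$, and $X$ along with it to a sheaf $X'$, keeping the other factors fixed.

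Since $X$ is generic, the HN factors of $X'$ have the same classes as those of $X$. By slopes, the $b$th HN step of $X'$ contains the step preceding $W'$ and is contained in the step ending with $W'$. It therefore cuts out a saturated subsheaf of $W'$ of class $[X_i]$. By semicontinuity of the HN polygon, this is the HN filtration of $W'$. Now \eqref{adjacent} for $W'$ gives $\chi(X_i,X_j)\ge0$.
\end{proof}

The \textit{tail} of $X$ is the quotient formed by the HN factors of slope less than $\mu_n+1$. By Lemma \ref{pairwise}, the tail is the direct sum of its factors and has excess zero. Any other factor $X_i$ has $\mu_i\ge\mu_n+1$ and $\Delta_{X_i}\le p(\mu_n-\mu_i)$. Hence, for every integer $a$,
\begin{equation}\label{head}
\frac{\chi(X_i(-a))}{r_{X_i}}\ge p(\mu_i-a)-p(\mu_n-\mu_i)=\tfrac12(2\mu_i-\mu_n-a)(\mu_n+3-a).
\end{equation}

\section{Irreducibility of Brill-Noether loci}\label{irredsection}
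Let $\fB\subseteq\fM$ be the stack of stable sheaves of class $\vv$ with $h^0\ge k$. Throughout this section, $Z$ is an irreducible component of $B^k(\vv)$, and $E\in Z$ is generic in $\fB$.

If $U$ is a step of a filtration of $E$, then $H^0(U)\subseteq H^0(E)$, and $U$ is a sheaf with an exact sequence $0\to\cH^{-1}(E/U)\to U\to E$. Consequently,
\begin{equation}\label{step}
\text{$U$ is torsion-free, $\mu_{\max}(U)\le\mu$, and subsheaves of $U$ of slope $\mu$ embed in $E$.}
\end{equation}

\subsection{The generic member of a component}
We write $X^\vee$ for the derived dual.

\begin{proposition}\label{structure}
There is a good filtration $E=(A,N^\vee[1],Q)$, whose nonzero factors are generic, with the following properties.
\begin{enumerate}
\item $A$ is torsion-free, $H^0(A)=H^0(E)$, $H^1(A)=H^2(A)=0$ and $\mu_{\max}(A)<\mu$. Each HN factor of $A$ is trivial or has $c>0$ and $h>0$.
\item $N$ is zero or torsion-free. Its HN factors $N_i$ have slope at least $3$ and satisfy $\chi(N_i(-3))\ge0$. This inequality is strict for the last factor.
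\item $Q$ is zero or slope-semistable of positive degree, and $H^0(Q)=0$.
\item Write $A=(A',A'')$, where $A''$ is the tail. Then $A'$ is $0$-regular. The filtration of $E$ by $A'$, $A''$, the $N_i^\vee[1]$ and $Q$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: truncating the resolution.} Let $0\to P_1\to P_0\to E\to0$ be the minimal resolution by sums of line bundles. The summands $\OO(a)$ with $a\ge0$ form a subcomplex. Let $A_0$ be its cokernel and $B$ the quotient complex. Then $A_0$ is $0$-regular, $B\in\cA$, and $H^0(B(-a))=0$ for $a\ge0$. Hence $E=(A_0,B)$ is good and $H^0(A_0)=H^0(E)$. Every nearby filtered object is a stable sheaf with at least $\chi(A_0)\ge k$ sections. By Lemma \ref{good}(3), $B$ is generic.

The sheaf $G=\cH^{-1}(B)$ is locally free, with HN slopes at most $-1$. Let $Q$ be the quotient of $\cH^0(B)$ by its maximal zero-dimensional subsheaf $Q_0$, and write $B=(W,Q)$. Thus $W=(G[1],Q_0)$.

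Put $\widetilde N=W^\vee[1]$. Dualizing $(G[1],Q_0)$ shows that $\widetilde N$ has cohomology only in degrees $0$ and $1$, and that $\cH^0(\widetilde N)\subseteq G^*$ has finite colength. Dualizing $(W,Q)$ shows that $\cH^1(\widetilde N)=0$, because $B$ is a complex of bundles in degrees $-1$ and $0$. So $\widetilde N$ is a torsion-free sheaf. Its HN factors $N_1,\dots,N_n$ have slope at least $1$.

Let $Q_1,Q_2,\dots$ be the HN factors of $Q$, with those of rank zero first. They have positive degree, because $Q$ is a quotient of $E$. The filtration
\[B=(N_n^\vee[1],\dots,N_1^\vee[1],Q_1,Q_2,\dots)\]
is good, by slopes and because $\cH^0(N_i^\vee[1])$ has finite length. So $\widetilde N$ and all these factors are generic.

\textit{Step 2: the factors of $B$.} Set $t_i=\chi(N_i(-3))$. We claim that $t_i\ge0$. If $N_i$ belongs to the tail of $\widetilde N$, it is a quotient of $\widetilde N$. Then
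\[H^1(N_i(-3))^*=H^0(N_i^\vee[1])\subseteq H^0(B)=0.\]
For the other factors, apply \eqref{head} with $a=3$. It follows that $h_{N_i}=t_i+3c_{N_i}-r_{N_i}>0$.

Suppose $Q\ne0$. We claim that $\chi(Q_1)\le0$. If $\widetilde N=0$, this holds because $H^0(Q_1)\subseteq H^0(B)=0$ and $H^2(Q_1)=0$. Otherwise \eqref{adjacent} gives $\chi(N_1\otimes Q_1)\le0$, and the claim follows from \eqref{tensor}.

If there were a second factor $Q_2$, we would have $\chi(Q_1,Q_2)<0$. When $Q_1$ has rank zero, this follows from \eqref{euler}. When $Q_1$ has positive rank, it follows from $\Delta_{Q_1}\ge p(\mu_{Q_1})>p(\mu_{Q_2}-\mu_{Q_1})$. This contradicts \eqref{adjacent}. So $Q=Q_1$, and $H^0(Q)=0$ by Lemma \ref{general}. This proves (3).

\textit{Step 3: the sheaves $N$ and $A$.} Let $b$ be the largest index with $t_b>0$, or $b=0$ if there is none. Define
\[N=(N_1,\dots,N_b),\qquad A=(A_0,N_n^\vee[1],\dots,N_{b+1}^\vee[1]).\]
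Then (2) follows from \eqref{threec}. For $i>b$, the sheaf $N_i(-3)$ has no cohomology. This holds by semistability if its slope is negative, and by Lemma \ref{general} otherwise. So $A$ has the same cohomology as $A_0$. It is globally generated outside a finite set.

Let $Y$ be $Q$ or one of $N_1^\vee[1],\dots,N_b^\vee[1]$. Then $H^{-1}(Y(1))=0$, and $H^0(Y(-a))=0$ for $a\ge0$ by Lemma \ref{general}. A $0$-regular torsion-free sheaf $X$ has generators in degrees at most $0$ and relations in degrees at most $1$. Therefore
\begin{equation}\label{regvanish}
\Hom(X,Y)=\Hom(X,Y(-3))=0.
\end{equation}
Taking $X=A_0$, we see that $(A,N_b^\vee[1],\dots,N_1^\vee[1],Q)$ is good. As in Step 1, Lemma \ref{good}(3) shows that $A$ is generic.

By \eqref{head} with $a=1$, each HN factor of $A'$ has $h\ge c>0$, and it is $0$-regular by Lemma \ref{general}. So \eqref{regvanish} holds for $A'$. It holds for $A''$ because it holds for $A$. This proves (4).

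Each HN factor of $A''$ is a direct summand of $A''$. It therefore has $H^1=0$ and is globally generated outside a finite set. Such a sheaf is trivial or has $c>0$ and $h>0$. Finally, the first HN factor of $A$ has Euler characteristic at least its rank, whereas $\chi<r$. If its slope were $\mu$, it would destabilize $E$ by \eqref{step}. This proves (1).
\end{proof}

\subsection{Numerical conditions on components}
We treat the cases $N=0$ and $N\ne0$ separately.

\begin{proposition}\label{Nzero}
Suppose $N=0$. If $A$ is trivial, then $E$ is principal. Otherwise some test class has $\omega\ge0$, and some test class has $\omega>0$ if $\codim Z<k\ell$.
\end{proposition}

\begin{proof}
Let $\ba_1,\dots,\ba_n$ be the classes of the nontrivial HN factors of $A$, and let $\OO^u$, with $u\ge0$, be the trivial one. Lemma \ref{good}(3) and \eqref{excess} give
\[-\codim Z=\sum_i\chi(\ba_i,\vv-\ba_1-\dots-\ba_i)+u\,\chi(Q).\]
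If $n=0$, then $u\ge k$ and $u(u-\chi)=\codim Z\le k\ell$. So $u=k$ and $E$ is principal.

Suppose $n\ge1$. By Lemma \ref{pairwise}, $\chi(\ba_i,\ba_j)\ge0$ for $j<i$. Also $\chi(Q)\le-\ell$ and $k\le u+\sum\min\{k,\chi(\ba_i)\}$. Hence
\begin{equation}\label{sumomega}
0\le k\ell-\codim Z\le\sum_i\omega(\ba_i).
\end{equation}

We may arrange that the classes in \eqref{sumomega} are stable. Let $\ba$ be a slope-semistable class of slope $\alpha>0$ that is not stable. Then $\Delta_\ba<\delta(\alpha)$, so a slope-semistable sheaf of class $\ba$ has an exceptional bundle among its Gieseker stable factors. Write $\ba=\be+\ba'$ with $\be$ exceptional and $\ba'$ slope-semistable, both of slope $\alpha$.

The inequality $\Delta_\ba<\delta(\alpha)$ says that $\chi(\be,\ba)>0$. So $\chi(\be,\ba')=\chi(\ba',\be)\ge0$. This gives
\[\omega(\ba)\le\omega(\be)+\omega(\ba')\qquad\text{and}\qquad\Delta_{\ba'}\le\delta(\alpha).\]
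Both $\be$ and $\ba'$ have $h>0$, because $p(\alpha)-\delta(\alpha)>1$. Indeed, either $\alpha$ is a positive integer, or $\alpha>0.38$ and $\delta(\alpha)\le5/8$. We repeat this splitting until all the classes are stable.

Each resulting class $(f,d,s)$ has $0<d/f<\mu$ and $f<s$. It also has $f\le r$, since $A\subseteq E$. If it is not a test class, then $f\ge k$. Using $s-f\le d(d/f+3)/2$ and $c-d\ge\mu(r-f)$, we get $R\ge f(s-k)>0$, so $\omega<0$. The proposition now follows from \eqref{sumomega}.
\end{proof}

\begin{proposition}\label{Nnonzero}
Suppose $N\ne0$. Then there are integers $j,d,s$ with $1\le j<k$, $3j\le d\le\mu(k-j)$ and $3d\le s\le j\,p(d/j)$, such that
\begin{equation}\label{W}
j\ell\ge d(c-d)+(r-k+j)(s-j)+j(s-3d).
\end{equation}
Either \eqref{W} is strict or $s>3d$. If $\mu<1$, then $d<\mu(\min\{k,s\}-j)$.
\end{proposition}

\begin{proof}
Let $D=N$ if $N$ equals its tail, and let $D$ be the last HN factor of $N$ otherwise. Then $D$ is the direct sum of its HN factors, and $e(D)=0$. Write $[D]=(j,d,s)$ and $t=s-3d>0$.

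\textit{Step 1: $\chi(D\otimes Q)\le0$.} If $D=N$, this is \eqref{adjacent}. Otherwise \eqref{adjacent} gives $\chi(N_1\otimes Q)\le0$. By \eqref{head} with $a=0$, the ratio of Euler characteristic to rank is larger for $N_1$ than for $D$. The slope of $N_1$ is also larger. The claim follows from \eqref{tensor}.

\textit{Step 2: $r_A\le k$ and $\chi(A\otimes D)\le ks$.} Consider the subquotient $X=(A'',D^\vee[1])$, and put $\kappa=k-\chi(A')$. Then $h^0(X)=\chi(A'')\ge\kappa$ and $h^1(X)=t$, and $X$ has no other cohomology. Let $\fY\subseteq\fM$ be the locus where $h^0\ge\kappa$.

Since $H^1(A')=0$, deforming $X$ inside $\fY$ and the other factors of $E$ arbitrarily preserves the condition $h^0\ge k$. By Lemma \ref{good}(3), $X$ is generic in $\fY$. Applying the same lemma to $X$ gives
\[\dim_X\fY=-\chi(X,X)-\chi(A''\otimes D(-3)).\]
Near $X$, cohomology is computed by a matrix with $t$ rows and $h^0(X)$ columns that vanishes at $X$. The locus where $\max\{\kappa,0\}$ chosen columns vanish lies in $\fY$. Hence
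\[\dim_X\fY\ge-\chi(X,X)-t\max\{\kappa,0\}.\]
Write $r'',c'',h''$ for the invariants of $A''$, and put $y=\kappa-r''$, so that $y\le h''$. Comparing the two expressions and using \eqref{tensor}, we get $\kappa>0$ and
\begin{equation}\label{yineq}
yt\ge jh''+c''(d-3j).
\end{equation}
In particular $y\ge0$, so $r_A\le\chi(A')+\kappa=k$.

The slopes of the summands of $D$ lie between $3$ and $2d/j$. The Bogomolov inequality for these summands gives
\begin{equation}\label{tbound}
t-j\le\frac dj(d-3j).
\end{equation}

\textit{Case I: $d>3j$ or $c''=0$.} By \eqref{yineq}, $y(t-j)\ge c''(d-3j)$. With \eqref{tbound}, this yields $yd\ge jc''$. Therefore
\[\chi(A''\otimes D)=r''s+jh''+c''d\le r''s+yt+3jc''\le r''s+ys=\kappa s.\]
We also have $\chi(A'\otimes D)\le\chi(A')s$ by \eqref{tensor}, since $h_{A'}\ge c_{A'}$ and $s-j\ge d$. Adding the two inequalities gives the claim.

\textit{Case II: $d=3j$ and $c''>0$.} Here $h''>0$ and $t\le j$. So \eqref{yineq} forces $t=j$ and $y=h''$. Thus $s-j=3d$ and $\chi(A)=k$. By \eqref{tensor}, the claim is now equivalent to $3h_A\ge c_A$. This inequality holds for the $0$-regular sheaf $A_0$. It also holds for each factor $N_i^\vee[1]$ of $A$, which has $h=r_{N_i}$ and $c=c_{N_i}$, because $\mu_{N_i}<\mu_D=3$.

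\textit{Step 3: the inequality \eqref{W}.} We have $\vv=[A]-[N^\vee]+[Q]$. Hence
\[\chi\big(D\otimes(\vv-k[\OO])\big)+\chi(D,D)=\big(\chi(A\otimes D)-ks\big)-\sum\chi(N_i,D)+\chi(D\otimes Q),\]
where the sum is over the factors of $N$ that are not in $D$. The right side is at most zero by Steps 1 and 2 and Lemma \ref{pairwise}. Expanding the left side gives \eqref{W}.

The step $U=(A,D^\vee[1])$ has rank $r_A-j\le k-j$ and degree $c_A+d>0$. So \eqref{step} gives $j<k$ and $d\le\mu(k-j)$.

Suppose that $\mu<1$ and $d=\mu(k-j)$. Then $U$ is a subsheaf of $E$ of slope $\mu$ and rank $\rho=k-j>j$, and $\chi(U)\ge k-t$. By \eqref{W}, $\ell\ge t+t(r-\rho)/j$. Hence
\[\frac{\chi(E/U)}{r-\rho}\le\frac{t-\ell}{r-\rho}\le-\frac tj<\frac{\chi(U)}\rho.\]
This contradicts stability. So $d<\mu(k-j)$ when $\mu<1$.

\textit{Step 4: passing to a summand.} The Euler pairings between distinct summands of $D$ are nonnegative. So either some summand satisfies \eqref{W} strictly, or they all satisfy it with equality. In the latter case choose the last summand, which has $s>3d$. Replace $D$ by the chosen summand. The bounds on $d$ persist, and $s\le j\,p(d/j)$ by the Bogomolov inequality.

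It remains to prove $d<\mu(s-j)$ when $\mu<1$. In this case $H^0(E(-1))=0$, so $A_0$ is trivial. Let $D'$ be the quotient of $\widetilde N$ with factors $D,N_{b+1},\dots,N_n$. The step $(A,D^\vee[1])$ is the cone of a map $D'^\vee\to A_0$. This map factors through a trivial summand of rank at most $h^0(D')=\chi(D')$. The step therefore has a direct summand of degree $c_{D'}$ and rank at most $h_{D'}$. By \eqref{step}, $c_{D'}\le\mu h_{D'}$.

If equality held, this summand would be a proper subsheaf of $E$ of slope $\mu$ with Euler characteristic $3c_{D'}$. This contradicts stability and \eqref{threec}. Hence $h_{D'}/c_{D'}>1/\mu$. For $i>b$ we have
\[\frac{h_{N_i}}{c_{N_i}}=3-\frac1{\mu_{N_i}}<3-\frac jd\le\frac{s-j}d.\]
So $(s-j)/d\ge h_{D'}/c_{D'}>1/\mu$.
\end{proof}

\begin{theorem}\label{necessary}
Suppose that the generic member of the component $Z$ is not principal.
\begin{enumerate}
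\item If $\mu>3/8$, then $\ell\ge\lambda_k(r,c)$. The inequality is strict if $\codim Z<k\ell$.
\item If $\mu\le3/8$, then $m<\mu(k-1)$ and $\ell>\beta(\xi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $N=0$, this is Proposition \ref{Nzero}. Otherwise take $(j,d,s)$ from Proposition \ref{Nnonzero}. We find a test class with $\omega>0$.

If $\mu<1$, put $s'=\min\{k,3d\}$ and $\ba=(s'-j,d,s')$. This class is stable by Lemma \ref{stableclass}. Its slope is less than $\mu$, because $d/(k-j)<\mu$ and $d/(3d-j)\le3/8$. So it is a test class, and \eqref{W} gives
\[\omega(\ba)=j\ell-d(c-d)-(r-k+j)(3d-j)>0.\]

If $\mu\ge1$, take $\ba=(2,1,3)$ when $k\ge3$. When $k=2$ we have $\mu\ge d\ge3$, and we take $\ba=(1,1,2)$. In both cases $\omega(\ba)=\ell-c-1-2(r-k)$. This is positive, since \eqref{W} gives $\ell\ge\frac83c+8(r-k)$.

(2) Note that $\xi>0$ and $\beta(\xi)=\xi c+(r-k)\xi/\mu$. First suppose $N\ne0$. From
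\[d/\mu<s-j\le d(d/j+3)/2\]
we get $d/j>\xi$. Thus $m\le d<\mu(k-1)$. Dividing \eqref{W} by $j$ gives
\[\ell\ge\frac dj(c-d)+\frac{s-j}j(r-k)+2(s-j)-3d+j>\xi(c-d)+\frac\xi\mu(r-k)+\xi d=\beta(\xi).\]

Now suppose $N=0$. Let $(f,d,s)$ be a test class with $\omega\ge0$, and put $j=s-f$. Then $\mu>1/3$, so $\xi<3$ and $m=3$. By \eqref{threec},
\[j\le3d-f<d(3-1/\mu)\le d/3.\]
Thus $m<d<\mu(k-1)$. We have
\[R=d(c-d)+f(r-k)+fj+(r-f)(3d-s)\]
and $\min\{k,s\}-f\le\min\{j,r-f\}$. So $\omega\ge0$ gives
\[\ell\ge\frac dj(c-d)+\frac fj(r-k)+3d-j.\]
This exceeds $\beta(\xi)$, because $d/j>\xi$, $f>d/\mu$ and $3d-j>d/\mu>\xi d$.
\end{proof}

\section{Nonemptiness \& reducibility of Brill-Noether loci}\label{redsection}

\subsection{The principal component}
The next lemma uses the nonemptiness theorem of Gould, Liu and Lee \cite[Theorem 1.1(2)]{GLL}. It states that $B^{r_\xx}(\xx)$ is nonempty for every stable class $\xx$ of positive slope.

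\begin{lemma}\label{fullrank}
Let $r_\xx,c_\xx\ge1$ and $\chi_\xx\le\min\{r_\xx,3c_\xx\}$. There is a slope-stable sheaf $X$ of class $\xx$ and a sequence $0\to\OO^{r_\xx}\to X\to T\to0$ with $H^0(T)=0$.
\end{lemma}

\begin{proof}
We may replace $T$ by a subsheaf of finite colength, so it suffices to treat $\chi_\xx=\min\{r_\xx,3c_\xx\}$. If $\mu_\xx\ge1/3$, apply Lemmas \ref{stableclass}, \ref{general} and \ref{cubic}(1).

If $\mu_\xx<1/3$, then $\Delta_\xx=\delta(\mu_\xx)$. So $\xx$ is stable and $B^{r_\xx}(\xx)$ is nonempty. For this locus, $\ell=r_\xx-3c_\xx$ and $\beta(\xi)=2r_\xx-3c_\xx$. By Theorem \ref{necessary}(2), the locus contains a principal sheaf $X$. A proper torsion-free quotient of $X$ of the same slope would contradict stability, by \eqref{threec}. So $X$ is slope-stable.
\end{proof}

\begin{lemma}\label{generize}
Let $F\in\cA$ be a sheaf, possibly zero, with $F(1)$ globally generated. Suppose that there is a slope-stable extension
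\[0\to F\oplus\OO^{u+w}\to E\to T\to0,\]
where $T$ is one-dimensional, $H^0(T)=0$ and $\chi(T)+w\le0$. Then some slope-stable sheaf of class $[E]$ is an extension of a slope-semistable sheaf $Q$ with $H^0(Q)=0$ by $F\oplus\OO^u$.
\end{lemma}

\begin{proof}
The Euler pairing of two one-dimensional sheaves is negative. By \eqref{adjacent}, a generic pure one-dimensional sheaf is therefore semistable. So the sheaves of class $[T]$ with no sections form an irreducible stack, and so do their extensions by $\OO^w$.

The quotient $Q'=E/(F\oplus\OO^u)$ is such an extension. It thus deforms to a general slope-semistable sheaf $Q$, by Lemma \ref{fullrank} when $w>0$. Lemma \ref{general} gives $H^0(Q)=0$. Since $H^0(Q'(-2))=0$, we have $\Ext^2(Q',F\oplus\OO^u)=0$. The deformation lifts to $E$ by Lemma \ref{good}(1).
\end{proof}

For $k=r$, a component of the expected dimension was constructed under extra hypotheses in \cite{GLL}. For the smoothness statement below, compare \cite{GK}.

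\begin{theorem}\label{principal}
The principal sheaves are dense in an irreducible component of $B^k(\vv)$, which is generically smooth of codimension $k\ell$. It is the only component whose general member has injective evaluation map.
\end{theorem}

\begin{proof}
We have $\chi\le\min\{r,3c\}$ by \eqref{threec} and $\chi<k\le r$. So principal sheaves exist, by Lemma \ref{fullrank} and by Lemma \ref{generize} with $F=0$ and $u=k$. The possible quotients $Q$ form an irreducible stack, and the filtration $(\OO^k,Q)$ is good. By Lemma \ref{good}(2), the principal sheaves form an irreducible family of codimension $-\chi(\OO^k,Q)=k\ell$.

A principal sheaf has $\Ext^2(Q,E)=0$, so \eqref{petri} is surjective. This proves the first statement.

Suppose that the generic member $E$ of a component has injective evaluation map. Then $H^0(E(-1))=0$. In the proof of Proposition \ref{structure}, the sheaf $A_0$ is thus trivial and $G=0$. So $N=0$ and $A$ is trivial, and $E$ is principal by Proposition \ref{Nzero}.
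\end{proof}

\subsection{Components from test classes}
Suppose that $B^k(\vv)$ contains a family of codimension at most $k\ell$ whose members have noninjective evaluation map. Such a family cannot lie in the principal component, so $B^k(\vv)$ is reducible. We now construct these families.

\begin{theorem}\label{testfamily}
For each test class $\ba=(f,d,s)$, the locus $B^k(\vv)$ contains a family of codimension $k\ell-\omega(\ba)$ in $M(\vv)$, consisting of slope-stable sheaves with noninjective evaluation map.
\end{theorem}

\begin{proof}
Let $F$ be general of class $\ba$. By Lemma \ref{general}, it is generically generated and $H^1(F)=0$. So $F(1)$ is $0$-regular, and hence globally generated.

The class $(r-f,c-d,r-f)$ has slope greater than $\mu>d/f>1/3$. It is stable by Lemma \ref{stableclass}. A general sheaf $Y$ of this class fits in a sequence $0\to\OO^{r-f}\to Y\to T\to0$ with $H^0(T)=0$.

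Moving $Y$ by an automorphism of $\PP^2$, we may assume that $F$ is generated by its sections at the generic points of the support of $T$. A map $F\to T$ kills these sections and $T$ is pure, so $\Hom(F,T)=0$. Also $\Hom(F,\OO)=0$. Hence $\Hom(F,Y)=0$.

By Lemma \ref{cubic}(2), a general extension of $Y$ by $F$ is slope-stable. Since $H^1(F)=0$, it contains $F\oplus\OO^{r-f}$ with quotient $T$. Its Euler characteristic is $r+s-f>\chi$. Shrinking $T$, we obtain such a sheaf of class $\vv$.

Put $u=\max\{0,k-s\}$. Lemma \ref{generize} gives a slope-stable sheaf $E=(F,\OO^u,Q)$ of class $\vv$, with $Q$ slope-semistable of positive rank and $H^0(Q)=0$. This filtration is good, because $F$ is generically generated and stable of positive slope. By Lemma \ref{good}(2), its deformations sweep out a family of codimension
\[-\chi(\ba,\vv-\ba)-u\,\chi(Q)=-\chi(\ba,\vv-\ba)+u\ell=k\ell-\omega(\ba).\]
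Each member has $s+u\ge k$ sections, of which $s$ lie in a subsheaf of rank $f<s$.
\end{proof}

\subsection{Components in small slope}
There are no test classes when $\mu\le1/3$. For small slopes we use duals of syzygy bundles instead, and we prove stability by a dimension count.

\begin{lemma}\label{line}
Let $V$ be a generically generated torsion-free sheaf of rank $r$ and degree $c-1$, with $\mu_{\max}(V)<\mu$. Let $L$ be a general line, and let $a\ge r$. Then some extension $0\to V\to E\to\OO_L(-a)\to0$ is slope-stable.
\end{lemma}

\begin{proof}
Put $\theta(X)=c_X-\mu r_X$. The extensions are classified by the elements $\eta\in H^0(V|_L(a+1))$, and $E$ is torsion-free if $\eta\ne0$.

Suppose that $E$ is torsion-free but not slope-stable. Then it has a slope-semistable quotient $E''$ of rank $0<\rho<r$ with $\theta(E'')\le0$. Let $K$ and $I$ be the kernel and image of $V\to E''$. Since $\theta(K)<0$, the kernel of $E\to E''$ maps nontrivially to $\OO_L(-a)$. So $\theta(K)\ge-1$, and $I$ has finite colength in $E''$. It follows that the image of $\eta$ in $I|_L(a+1)$ vanishes at the generic point of $L$.

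For a fixed $K$, this vanishing imposes at least $\rho(a+2)$ linear conditions on $\eta$. This is because $\rho$ sections of $V$ are independent in $I$ at the generic point of $L$.

The subsheaves $K$ vary in countably many Quot schemes, each of local dimension at most $\hom(K,I)\le h^0(J)$, where $J=K^*\otimes I^{**}$. The HN factors of $K$ have negative values of $\theta$, with sum at least $-1$. Tensor products of slope-semistable bundles are slope-semistable, so every subsheaf of $J$ has degree at most $\rho$ and slope at most $1$.

The sections of $J(-1)$ thus generate a trivial sheaf, and $h^0(J(-1))\le\rho$. Let $J'\subseteq J$ be the subsheaf generated by the sections of $J$. On a general line, $J'$ is a sum of line bundles of nonnegative degree. Hence
\[h^0(J)\le h^0(J(-1))+r_{J'}+c_{J'}\le\rho+(r-\rho)\rho+\rho<\rho(a+2).\]
So a very general $\eta$ gives a slope-stable sheaf.
\end{proof}

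\begin{theorem}\label{smallfamily}
Suppose $\mu\le3/8$, $m<\mu(k-1)$ and $\ell>\beta(m)$. Then $B^k(\vv)$ contains a family of codimension $k\ell-(\ell-\beta(m)-1)$ in $M(\vv)$, consisting of slope-stable sheaves with noninjective evaluation map.
\end{theorem}

\begin{proof}
We have $m\ge3$ and $2/(m+3)<\mu\le2/(m+2)$. Put $s=\min\{k,p(m)\}$ and $f=s-1$. Then
\[m<\mu f\le\frac{m(m+3)}{m+2}<m+1.\]
Let $F$ be the cokernel of a general map $\OO(-m)\to\OO^s$. By \cite[Corollary 3.6]{CMM}, the syzygy bundle of $s$ general forms of degree $m$ is slope-semistable whenever $3\le s\le p(m)$. So $F$ is slope-semistable, of slope $m/f<\mu$.

We have $0\le c-m-1<\mu(r-f)$. Choose a sheaf $S$ of rank $r-f$ and degree $c-m-1$ as follows. If this degree is zero, let $S$ be trivial. Otherwise take $S$ from Lemma \ref{fullrank}, with $\chi(S)=\min\{r-f,3(c-m-1)\}$. Then $V=F\oplus S$ satisfies the hypotheses of Lemma \ref{line}. Define $a$ by $\vv=[V]+[\OO_L(-a)]$.

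We check that $a\ge r$. The class $\bq=\vv-k[\OO]+[\OO(-m)]$ has rank $r-k+1$ and degree $c-m$, and
\[\chi(\bq(m))=\beta(m)+1-\ell\le0.\]
By \eqref{tensor}, $-\chi(\bq)\ge m(c-m)+f$. Since $k-s\le r-f-1$, we get
\[a=\chi(S)-(k-s)+1-\chi(\bq)\ge\chi(S)-(r-f)+2+m(c-m)+f.\]
Now $c-m>\mu(r-f)$. If $\chi(S)=r-f$, then $a>r$ because $m\mu>1$. If $\chi(S)=3(c-m-1)$, then $a>r-1$ because $(m+3)\mu>2$.

Lemma \ref{line} gives a slope-stable sheaf of class $\vv$. It contains $F\oplus\OO^{r-f}$, and the quotient has no sections. Apply Lemma \ref{generize} with $u=k-s$. We obtain a slope-stable sheaf with a good filtration $(\OO^k,\OO(-m)[1],Q)$, where $[Q]=\bq$. By Lemma \ref{good}(2), its deformations sweep out a family of codimension $k\ell+\chi(\bq(m))$. The evaluation map of each member has kernel $\OO(-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{principal}. Any other component satisfies the conclusions of Theorem \ref{necessary}. This gives the assertions of irreducibility and of expected dimension in (2), (3) and (4). The remaining assertions follow from Theorem \ref{testfamily}, applied to a test class attaining $\lambda_k(r,c)$, and from Theorem \ref{smallfamily}.
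\end{proof}

\begin{proof}[Proof of Corollary \ref{allchi}]
For $\mu\le3/8$, the first statement is Theorem \ref{main}(4). For $\mu>3/8$, we must show that $d$ exists if and only if a test class exists.

A test class $(f,d,s)$ has $d<\mu(k-1)$ and $\mu>d/(3d-1)\ge2/(d+3)$, so its degree satisfies the required inequalities. Conversely, if $d$ exists, its least value is $1$, $2$ or $3$. If it is $1$, then $(2,1,3)$ is a test class when $k\ge3$, and $(1,1,2)$ is one when $k=2$. If it is $2$, then $2/5<\mu\le1/2$ and $k\ge6$, so the exceptional class $(5,2,6)$ is a test class. If it is $3$, then $\mu\le2/5$ and $k\ge9$, so $(8,3,9)$ is a test class.

Now let $k=r\ge2$. If $c<r$, the largest integer below $\mu(r-1)$ is $c-1$, and the condition becomes $2r<c(c+2)$. If $c\ge r$, then $d=1$ works unless $(r,c)=(2,2)$, in which case no $d$ does.

Finally, let $r\ge\binom{c+2}2$. Then $2r\ge c(c+2)$, so no $d$ exists for any $k\le r$. The loci with $k>r$ are empty by the bound $h^0\le\max\{r,\binom{c+2}2\}$ of \cite{GLL}.
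\end{proof}

\begin{example}
There are no test classes for $k=1$, so $B^1(\vv)$ is always irreducible.

For $k=2$, the test classes are $(1,d,s)$ with $1\le d<\mu$ and $2\le s\le p(d)$. For fixed $d$, the number $R$ is least when $s=p(d)$, where it equals $1-\ell-\chi(\vv(-d))$. This increases with $d$. Hence $\lambda_2(r,c)=c+r-1$ if $\mu>1$. So for $r\ge2$, the locus $B^2(\vv)$ is reducible exactly when $\mu>1$ and $\chi\le3-c-r$.

For $k=3$ and $1/2<\mu\le1$, the only test class is $[T_{\PP^2}(-1)]=(2,1,3)$, so $\lambda_3(r,c)=c+2r-5$. The last example of \cite{GLL} has rank $3$, degree $2$ and $\chi=5-n$, and there $B^3$ is shown to be reducible for $n\gg0$. Here $\lambda_3(3,2)=3$ and $\ell=n-2$. So $B^3$ is irreducible for $n\le4$, is reducible of pure expected dimension for $n=5$, and has a component of unexpected dimension for $n\ge6$.
\end{example}

\end{document}
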